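\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\eps}{\epsilon}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\goth}{\mathfrak{g}}

\begin{document}

\title{Cosserat elasticity as a limit of exact solutions of Einstein--Cartan relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limit $c\to\infty$ of Einstein--Cartan (EC) relativity is studied without linearising in $G$. Maitra and Tromp obtained the balance laws of a Cosserat medium from a formal expansion, postulating that the mass moment density and related fields are of order $1/c$. We first show that this postulate can be dropped. When those fields are of order one, torsion survives in the limit as a contact pressure, and an explicit change of variables brings the limiting equations into Cosserat form. We then pass from equations to solutions. For any analytic hyperelastic Cosserat material we construct a covariant matter model, and prove that every analytic self-gravitating motion of the material is, locally in spacetime, the limit of exact EC solutions whose post-Newtonian series converge. The corrections of order $1/c$ found previously are shown to need an extra term in the Poisson equation, and to be the same with and without torsion. Finally, for a mass moment of order $c^{-2}$, we give the complete Lagrangian at that order. Torsion enters it only as a density-dependent shift of the microinertia.
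\end{abstract}

\maketitle

\section{Introduction}

Cartan~\cite{Cartan} brought torsion into gravitation with the oriented continua of E.~and F.~Cosserat~\cite{Cosserat} in mind. The resulting \textit{Einstein--Cartan (EC) theory} was given its modern form by Kibble and Sciama~\cite{KS} and is reviewed by Hehl \textit{et al.}~\cite{Hehl}. It differs from Einstein's general relativity (GR) in that the spin of matter is a source of torsion.

A Cosserat medium has a spin density $\theta^{ij}$ and a couple stress $\lambda^{ijk}$, in addition to a density $\rho$, a velocity $v^i$ and an asymmetric stress $\sigma^{ij}$~\cite{Eringen}. In the Newtonian potential $V$ it obeys
\begin{subequations}\label{eq:cosserat}
\begin{align}
&\partial_t\rho+\partial_j(\rho v^j)=0, \qquad \nabla^2V=4\pi G\rho,\\
&\partial_t(\rho v^i)+\partial_j(\rho v^iv^j-\sigma^{ij})=-\rho\,\partial_iV,\\
&\partial_t\theta^{ij}+\partial_k(\theta^{ij}v^k-\lambda^{ijk})=-(\sigma^{ij}-\sigma^{ji}).
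\end{align}
\end{subequations}

Maitra and Tromp~\cite{MT}, hereafter MT, derived these equations from linearised EC theory, together with corrections of relative order $1/c$.\footnote{MT call these orders 1PN and 1.5PN. Since conventions differ, we name each order by its power of $c$ relative to eqs.~\eqref{eq:cosserat}.} Their work leaves three questions. First, they postulate that four `non-classical' fields are suppressed by a power of $c$, and they ask whether Cosserat theory can be recovered when those fields are one power larger. Second, their expansion is formal and has no constitutive law. Is a given Cosserat motion actually the limit of EC solutions? Third, what happens at order $c^{-2}$, where the spin--spin interaction of EC theory should appear?

Related work treats other kinds of matter. Battista and De~Falco~\cite{BDF} have developed formal post-Newtonian EC theory through order $c^{-2}$, for traceless torsion and in particular for the Weyssenhoff fluid, which has no couple stress. Khanapurkar \textit{et al.}~\cite{Khanapurkar} expand the EC--Dirac system, and Kolev and Desmorat~\cite{Kolev} take the Galilean limit of spinless relativistic elasticity.

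Existence theorems are available in GR~\cite{OS}. Newtonian limits have been established for collisionless matter~\cite{Rendall94} and perfect fluids~\cite{Oliynyk}. Convergent expansions are known for the constraints~\cite{Lottermoser}, stationary stars~\cite{Heilig} and cosmological fluids~\cite{Oliynyk}, and static elastic bodies have been constructed~\cite{ABS}. These theorems do not cover a Cosserat solid. Its strain measures contain the connection, so its effective stress-energy tensor contains second derivatives of the metric.

This paper answers the three questions, the second in the local analytic setting. Section~\ref{sec:review} puts EC theory in a form that is regular at $c=\infty$, and Section~\ref{sec:scaling} describes its sources. Section~\ref{sec:limit} takes the limit without MT's postulate. In Section~\ref{sec:exact} we introduce a relativistic Cosserat solid and obtain exact solutions with a prescribed limit. Section~\ref{sec:next} gives the terms of order $c^{-2}$, and Section~\ref{sec:discussion} discusses the results and their limitations.

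\section{Review of Einstein--Cartan gravity}\label{sec:review}

\subsection{Geometry}

We keep MT's conventions, except that our time coordinate is $t$ rather than $ct$. We write $\eps=c^{-2}$ and $\kappa=8\pi G\eps^2$. Brackets on indices have unit weight, and repeated Roman indices are summed wherever they stand.

The connection is $\Gamma^\sigma_{\mu\nu}=\hat\Gamma^\sigma_{\mu\nu}+K_{\mu\nu}{}^\sigma$. A hat marks Levi-Civita quantities, $\mu$ is the derivative index, and the contortion obeys $K_{\mu\nu\sigma}=-K_{\mu\sigma\nu}$. The torsion, modified torsion and curvature are
\begin{align}
&S_{\mu\nu}{}^\sigma=2K_{[\mu\nu]}{}^\sigma,\qquad
C_{\mu\nu}{}^\sigma=S_{\mu\nu}{}^\sigma+S_\mu\delta_\nu^\sigma-S_\nu\delta_\mu^\sigma,\qquad S_\mu=S_{\alpha\mu}{}^\alpha,\label{eq:torsion}\\
&R_{\mu\nu\alpha}{}^\sigma=\partial_\mu\Gamma^\sigma_{\nu\alpha}-\partial_\nu\Gamma^\sigma_{\mu\alpha}+\Gamma^\sigma_{\mu\beta}\Gamma^\beta_{\nu\alpha}-\Gamma^\sigma_{\nu\beta}\Gamma^\beta_{\mu\alpha},\qquad R_{\mu\nu}=R_{\sigma\mu\nu}{}^\sigma .\label{eq:riemann}
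\end{align}
For any $B^{\mu\nu\sigma}=-B^{\nu\mu\sigma}$ put $\tilde B^{\mu\nu\sigma}=B^{\mu\nu\sigma}+B^{\sigma\mu\nu}+B^{\sigma\nu\mu}$, so that
\begin{equation}\label{eq:tilde}
\tilde B^{\mu\nu\sigma}=-\tilde B^{\mu\sigma\nu},\qquad \tilde B^{[\mu\nu]\sigma}=B^{\mu\nu\sigma}.
\end{equation}
Inverting eq.~\eqref{eq:torsion} gives
\begin{equation}\label{eq:invert}
K^{\mu\nu\sigma}=\tfrac12\tilde C^{\mu\nu\sigma}+g^{\mu\sigma}S^\nu-g^{\mu\nu}S^\sigma,\qquad S_\nu=\tfrac12C_{\nu\alpha}{}^\alpha .
\end{equation}
Up to a Levi-Civita divergence, the Ricci scalar is $R=\hat R-\tfrac12C^{\alpha\beta\sigma}K_{\sigma\alpha\beta}$.

\subsection{Field and dynamic equations}

The action is
\begin{equation}\label{eq:action}
I=\int\Big(\frac{R}{2\kappa}+\Lm\Big)\gamma\,dt\,d^3x,\qquad \gamma=\sqrt{-\eps\det g}.
\end{equation}
The spin tensor is defined by $\delta\Lm=\frac12M^{\alpha\beta\sigma}\delta K_{\sigma\alpha\beta}$. The canonical stress-energy tensor $T^{\mu\nu}$ is the response to a change of tetrad at fixed spin connection. The field equations are~\cite{Hehl,MT}
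\begin{equation}\label{eq:EC}
G_{\mu\nu}=\kappa T_{\mu\nu},\qquad C_{\mu\nu}{}^\sigma=\kappa M_{\mu\nu}{}^\sigma .
\end{equation}
They imply the dynamic equations~\cite{Hehl,MT}, which in terms of $\hat\nabla$ read
\begin{subequations}\label{eq:dyn}
\begin{align}
&\hat\nabla_\nu T^{\mu\nu}=g^{\mu\sigma}\big(K_{\sigma\alpha\beta}T^{\beta\alpha}+\tfrac12R_{\sigma\nu\alpha\beta}M^{\alpha\beta\nu}\big),\label{eq:dynT}\\
&\hat\nabla_\sigma M^{\mu\nu\sigma}+K_{\sigma\alpha}{}^\mu M^{\alpha\nu\sigma}+K_{\sigma\alpha}{}^\nu M^{\mu\alpha\sigma}=2T^{[\mu\nu]}.\label{eq:dynM}
\end{align}
\end{subequations}

\subsection{`Regular' form of the equations}

In the spirit of Ehlers' frame theory~\cite{OS}, define
\begin{equation}
k_{\mu\nu}=g_{\mu\nu}+c^2\delta^t_\mu\delta^t_\nu,\qquad
\tau_{\mu\nu}=-\eps g_{\mu\nu}=\delta^t_\mu\delta^t_\nu-\eps k_{\mu\nu},
\end{equation}
with $k_{ij}$ positive definite. We call a function of $\eps$, the fields and their derivatives \textit{regular} if it is real-analytic in all of its arguments near $\eps=0$. By Cramer's rule $\gamma$ and $g^{\mu\nu}$ are regular, with $g^{t\mu}=O(\eps)$. Since $\partial g=\partial k$, the Christoffel symbols are regular too.

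Each factor of $\eps$ in $\kappa$ can absorb one covariant metric. Using eq.~\eqref{eq:invert}, the field equations therefore take the exact form
\begin{subequations}
\begin{align}
R_{\mu\nu}&=8\pi G\big(\tau_{\mu\alpha}\tau_{\nu\beta}-\tfrac12\tau_{\mu\nu}\tau_{\alpha\beta}\big)T^{\alpha\beta},\label{eq:regR}\\
K_{\mu\nu}{}^\sigma&=4\pi G\big(\tau_{\mu\alpha}\tau_{\nu\beta}\tilde M^{\alpha\beta\sigma}+\delta_\mu^\sigma\tau_{\nu\beta}m^\beta-\tau_{\mu\nu}m^\sigma\big),\qquad m^\sigma=\tau_{\alpha\beta}M^{\sigma\alpha\beta}.\label{eq:regK}
\end{align}
\end{subequations}
Lowering the last index introduces no factor of $c^2$, because
\begin{equation}\label{eq:lower}
K_{\mu\nu j}=K_{\mu\nu}{}^\sigma k_{\sigma j},\qquad K_{\mu jt}=-K_{\mu tj},\qquad K_{\mu tt}=0 .
\end{equation}
The same rule holds for the last index pair of the curvature. At $\eps=0$ we have $m^\sigma=M^{\sigma tt}$ and $\tilde M^{tt\sigma}=2M^{\sigma tt}$, so the only surviving components of $K_{\mu\nu}{}^\sigma$ are
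\begin{equation}\label{eq:K0}
K_{tt}{}^i=4\pi G\,M^{itt}.
\end{equation}

\section{Scaling of the stress-energy and spin tensors}\label{sec:scaling}

Let $v^\mu=(1,v^i)$. With no loss of generality we may write
\begin{subequations}\label{eq:param}
\begin{align}
&T^{tt}=\rho,\qquad T^{tj}=\rho v^j+q^j,\qquad T^{it}=\rho v^i+p^i,\qquad
T^{ij}=\rho v^iv^j+p^iv^j+v^iq^j-\sigma^{ij},\\
&M^{itt}=\mu^i,\qquad M^{itk}=\mu^iv^k-\pi^{ik}.
\end{align}
\end{subequations}
For the remaining components we split the spin tensor as
\begin{equation}\label{eq:split}
M^{\mu\nu\sigma}=\bar M^{\mu\nu\sigma}+\Phi^{\mu\nu\sigma},\qquad
\Phi^{\mu\nu\sigma}=M^{\mu t\sigma}v^\nu-M^{\nu t\sigma}v^\mu .
\end{equation}
Then $\bar M^{it\sigma}=0$, and we put $\bar M^{ijt}=\theta^{ij}$ and $\bar M^{ijk}=\theta^{ij}v^k-\lambda^{ijk}$.

The non-classical fields are the mass moment density $\mu^i$, its flux $\pi^{ik}$, and the extra momentum $p^i$ and mass flux $q^i$. MT's symbols for these are $c$ times ours, so their postulate reads
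\begin{equation}\label{eq:postulate}
\mu,\ \pi,\ p,\ q=O(1/c).
\end{equation}
The case that they leave open is $\mu,\pi,p,q=O(1)$. We shall assume only that $T^{\mu\nu}$ and $M^{\mu\nu\sigma}$ stay bounded, which includes both cases.

\section{Limiting equations}\label{sec:limit}

\subsection{Preliminaries}\label{sec:hyp}

Consider a family of smooth EC solutions, labelled by $c$, on a fixed coordinate region. Suppose that $T^{\mu\nu}$ and $M^{\mu\nu\sigma}$ are bounded in $C^1$, and that the metric has the usual weak-field form
\begin{equation}\label{eq:weak}
k_{tt}=-2V,\qquad k_{ti}=O(\eps),\qquad k_{ij}=\delta_{ij}+O(\eps).
\end{equation}
Here $V$ is bounded in $C^2$ and the remainders are measured in $C^2$. No further gauge condition is needed.

By eqs.~\eqref{eq:regK} and~\eqref{eq:K0}, every component of $\hat\Gamma$ and $\Gamma$ is $O(\eps)$ in $C^1$, apart from
\begin{equation}
\hat\Gamma^i_{tt}=\partial_iV+O(\eps),\qquad \Gamma^i_{tt}=D^i+O(\eps),\qquad D^i\equiv\partial_iV+4\pi G\mu^i .
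\end{equation}
The quadratic terms in eq.~\eqref{eq:riemann} are $O(\eps)$, since the summed index would have to be both temporal and spatial. Up to $O(\eps)$, the only curvature components are therefore
\begin{equation}
R_{itt}{}^j=-R_{tit}{}^j=\partial_iD^j .
\end{equation}

\subsection{Limit of the field and dynamic equations}

We now drop terms of order $\eps$. The $tt$ component of eq.~\eqref{eq:regR} is $\partial_iD^i=4\pi G\rho$.

The time component of eq.~\eqref{eq:dynT} has no source, because $g^{t\sigma}=O(\eps)$. In its spatial component the left side is $\partial_\nu T^{i\nu}+\rho\,\partial_iV$. On the right, eq.~\eqref{eq:lower} gives $K_{i\alpha\beta}=O(\eps)$, and the curvature term is $R_{ittj}M^{tjt}=-\mu^j\partial_iD^j$.

In eq.~\eqref{eq:dynM} the connection drops out of the $it$ component. To the $ij$ component it contributes $\mu^iD^j-\mu^jD^i$, from which the contortion cancels. Collecting these statements,
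\begin{subequations}\label{eq:limit}
\begin{align}
&\partial_t\rho+\partial_j(\rho v^j+q^j)=0,\label{eq:limMass}\\
&\partial_t(\rho v^i+p^i)+\partial_jT^{ij}=-\rho\,\partial_iV-\mu^j\partial_j\partial_iV-\partial_i\big(2\pi G|\mu|^2\big),\label{eq:limMom}\\
&\nabla^2V=4\pi G(\rho-\partial_j\mu^j),\label{eq:limPoisson}\\
&\partial_\sigma M^{ij\sigma}=2T^{[ij]}-(\mu^i\partial_jV-\mu^j\partial_iV),\label{eq:limSpin}\\
&\partial_t\mu^i+\partial_j(\mu^iv^j-\pi^{ij})=p^i-q^i.\label{eq:limMu}
\end{align}
\end{subequations}
Equation~\eqref{eq:limPoisson} is the familiar Poisson equation of a gravitationally polarised medium~\cite{Blanchet07}.

In GR the same matter would couple to $\hat\Gamma$ alone. It would obey eqs.~\eqref{eq:dyn} with $K=0$, and the source of gravity would be the Belinfante tensor $T^{\mu\nu}-\frac12\hat\nabla_\sigma\tilde M^{\mu\nu\sigma}$, whose $tt$ component is $\rho-\partial_j\mu^j+O(\eps)$. The same calculation then gives eqs.~\eqref{eq:limit} without the pressure $2\pi G|\mu|^2$. That pressure is thus the whole effect of torsion on the limiting balance laws.

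\subsection{Reduction to Cosserat form}

Equations~\eqref{eq:limit} mix classical and non-classical fields. To separate them we use a relocalisation of the type introduced by Belinfante and generalised by Hehl~\cite{reloc}, applied only to the part $\Phi$ of the spin tensor. We also add a stress that accounts for the gravitational couplings:
\begin{equation}\label{eq:Tbar}
\bar T^{\mu\nu}=T^{\mu\nu}-\tfrac12\partial_\sigma\tilde\Phi^{\mu\nu\sigma}+Z^{\mu\nu},\qquad
Z^{ij}=\mu^j\partial_iV+2\pi G|\mu|^2\delta^{ij},\qquad Z^{t\nu}=Z^{\nu t}=0 .
\end{equation}
Take any smooth solution of eqs.~\eqref{eq:limit}. By eq.~\eqref{eq:tilde}, $\partial_\nu\partial_\sigma\tilde\Phi^{\mu\nu\sigma}=0$, so eqs.~\eqref{eq:limMass} and~\eqref{eq:limMom} become
\begin{equation}\label{eq:bar1}
\partial_\nu\bar T^{t\nu}=0,\qquad \partial_\nu\bar T^{i\nu}=-(\rho-\partial_j\mu^j)\,\partial_iV .
\end{equation}
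Equations~\eqref{eq:limSpin} and~\eqref{eq:limMu} together say that $\partial_\sigma M^{\mu\nu\sigma}=2T^{[\mu\nu]}+2Z^{[\mu\nu]}$. By eq.~\eqref{eq:tilde} again, this is
\begin{equation}\label{eq:bar2}
\partial_\sigma\bar M^{\mu\nu\sigma}=2\bar T^{[\mu\nu]} .
\end{equation}
Since $\bar M^{it\sigma}=0$, it follows that $\bar T^{it}=\bar T^{ti}$: the new momentum density equals the new mass flux. Wherever $\bar T^{tt}\neq0$ we may now define
\begin{subequations}\label{eq:barred}
\begin{align}
\bar\rho&=\bar T^{tt}=\rho-\partial_j\mu^j, &
\bar v^i&=\bar T^{it}/\bar\rho=v^i+\big(p^i-\mu^k\partial_kv^i+\partial_k\pi^{(ik)}\big)/\bar\rho,\\
\bar\sigma^{ij}&=\bar\rho\,\bar v^i\bar v^j-\bar T^{ij}, &
\bar\lambda^{ijk}&=\lambda^{ijk}+\theta^{ij}(\bar v^k-v^k).
\end{align}
\end{subequations}
In these variables, eqs.~\eqref{eq:limPoisson}, \eqref{eq:bar1} and~\eqref{eq:bar2} are precisely eqs.~\eqref{eq:cosserat}. In summary:

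\begin{result}\label{res:limit}
Every family of EC solutions that meets the hypotheses of Section~\ref{sec:hyp} satisfies eqs.~\eqref{eq:limit} with a uniform error $O(c^{-2})$. For every smooth solution of eqs.~\eqref{eq:limit}, the fields $(\bar\rho,\bar v,\bar\sigma,\theta,\bar\lambda,V)$ satisfy the Cosserat equations~\eqref{eq:cosserat} exactly, wherever $\bar\rho\ne0$.
\end{result}

This answers MT's question in the affirmative. Note that the spin density and the potential are unchanged by the transformation.

\subsection{Consequences at order $1/c$}

If the postulate~\eqref{eq:postulate} does hold, eqs.~\eqref{eq:limit} contain all terms through order $1/c$. Equations~\eqref{eq:limMass}, \eqref{eq:limMom} and~\eqref{eq:limSpin} then agree with those of MT. (Their corrections to eq.~\eqref{eq:limMu} are $O(c^{-2})$ in our normalisation.) Two of their conclusions need amending, however.

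First, MT retain $\nabla^2V=4\pi G\rho$, although the term $\partial_j\mu^j$ is of order $1/c$ and is present in their effective energy density. Without it, an isolated body exerts on itself the net force $\int\partial_j\mu^j\,\partial_iV\,d^3x$, which does not vanish in general. With it, the net force is $-(4\pi G)^{-1}\int\nabla^2V\,\partial_iV\,d^3x=0$.

Second, the pressure $2\pi G|\mu|^2$ is now $O(c^{-2})$. The force and torque of order $1/c$ are therefore the same as in GR, and observing them would not be evidence of torsion.

\section{Exact solutions with a Cosserat limit}\label{sec:exact}

\subsection{A relativistic Cosserat solid}

We describe the medium by three material labels $X^A$ and a material frame $(e_0,e_A)$, with
\begin{equation}
g(e_0,e_0)=-c^2,\qquad g(e_0,e_A)=0,\qquad g(e_A,e_B)=\delta_{AB}.
\end{equation}
Such frames have long been used for spinning particles and media~\cite{frames}. The four-velocity $u$ obeys $u^\mu\partial_\mu X^A=0$ and $g(u,u)=-c^2$. The proper density is $\varrho=\varrho_0(X)[\det(g^{\mu\nu}\partial_\mu X^A\partial_\nu X^B)]^{1/2}$. From
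\begin{equation}
\omega_{\mu C}=\tfrac12\varepsilon_{ABC}\,g(\nabla_\mu e_A,e_B),\qquad \psi_{\mu C}=g(\nabla_\mu e_0,e_C)
\end{equation}
we form the scalars
\begin{align}
f_B{}^A&=e_B^\mu\partial_\mu X^A, & \Omega_C&=u^\mu\omega_{\mu C}, & \Upsilon_{BC}&=e_B^\mu\omega_{\mu C},\nonumber\\
b_C&=g(u,e_C), & \alpha_C&=u^\mu\psi_{\mu C}, & \beta_{BC}&=e_B^\mu\psi_{\mu C}.
\end{align}
The first row contains the inverse stretch, angular velocity and wryness of Cosserat theory. The second describes the boosts of the frame. Our matter Lagrangian is
\begin{subequations}\label{eq:model}
\begin{align}
\Lm&=\varrho\,(-c^2+\ell+\eta\,\ell'),\qquad \eta=c^{-s},\quad s\in\{0,1,2\},\\
\ell&=\tfrac12J_{AB}(X)\,\Omega_A\Omega_B-W(X,f,\Upsilon),\\
\ell'&=\tfrac12\big(\chi_1|\alpha|^2-\chi_2|\beta|^2-\chi_3|b|^2\big).
\end{align}
\end{subequations}
The reference density $\varrho_0>0$, the positive-definite microinertia $J$ and the stored energy $W$ are arbitrary real-analytic functions. The $\chi_n$ are constants, with $\chi_1>0$ and, if $s=0$, $\chi_3<1$. The exponent $s$ will set the size of the non-classical fields.

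Since $\Lm$ depends only on $X$ and on the frame components of $\partial X$, $\omega$ and $\psi$, varying the frame gives
\begin{equation}\label{eq:canonical}
T_\mu{}^\nu=\delta_\mu^\nu\Lm-\partial_\mu X^A\frac{\partial\Lm}{\partial(\partial_\nu X^A)}-\omega_{\mu C}\frac{\partial\Lm}{\partial\omega_{\nu C}}-\psi_{\mu C}\frac{\partial\Lm}{\partial\psi_{\nu C}} .
\end{equation}
The rest energy $-c^2\varrho$ contributes $\varrho u_\mu u^\nu$.

\subsection{The `effective' Lagrangian}\label{sec:effective}

We parametrise the frame by a velocity $w^i$ and a rotation matrix $Q^i{}_A$. With $w^\mu=(1,w^i)$ and $n_i=k_{i\mu}e_0^\mu$, set
\begin{equation}\label{eq:frame}
e_0=\frac{w^\mu\partial_\mu}{\sqrt{1-\eps k(w,w)}},\qquad
e_A=Q^j{}_AE_j,\qquad E_j=(h^{-1/2})^{ij}(\partial_i+\eps n_ie_0),\qquad h_{ij}=k_{ij}+\eps n_in_j .
\end{equation}
The vectors $\partial_i+\eps n_ie_0$ are orthogonal to $e_0$ and have Gram matrix $h$, so the frame is correctly normalised. Its components are regular. So are $e_{A\mu}=k_{\mu\nu}e_A^\nu-c^2e_A^t\delta^t_\mu$, because $e_A^t=O(\eps)$. It follows that $\omega$ and $\psi$ are regular functions of $k$, $Q$, $w$, their first derivatives, and $K_{\mu\nu\sigma}$.

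From now on $v$ is the material velocity, $v^\mu\partial_\mu X^A=0$. Put $\rho_*=\varrho_0\det(\partial_iX^A)$, assumed positive. Then
\begin{equation}\label{eq:ut}
u^\mu=u^tv^\mu,\qquad u^t=[1-\eps k(v,v)]^{-1/2},\qquad \gamma\varrho=\rho_*/u^t .
\end{equation}
The only singular term in $\gamma\Lm$ is therefore $-c^2\rho_*$. It is a null Lagrangian and may be discarded.

Because $M$ depends on $K$, eq.~\eqref{eq:regK} is an implicit equation for the contortion. At $\eps=0$ and $k={\rm diag}(-2V,1,1,1)$, eq.~\eqref{eq:K0} leaves only $K_{tti}=-K_{tit}=4\pi G\mu^i$. Since $e_A^t=0$ there, this component enters $\Lm$ only through
\begin{equation}
\alpha_C=Q^i{}_C(a^i+K_{tti}),\qquad a^i\equiv v^\mu\partial_\mu w^i+\partial_iV .
\end{equation}
The definition of $M$ gives $\mu^i=-\partial\Lm/\partial K_{tti}=-\eta\rho_*\chi_1(a^i+K_{tti})$. Hence
\begin{equation}\label{eq:mu}
\mu^i=-\eta\rho_*\chi_{\rm e}\,a^i,\qquad \chi_{\rm e}=\frac{\chi_1}{1+4\pi G\eta\rho_*\chi_1}.
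\end{equation}
The Jacobian of the implicit equation is block triangular, with determinant $(1+4\pi G\eta\rho_*\chi_1)^3\neq0$. By the analytic implicit function theorem, eq.~\eqref{eq:regK} determines $K$ near any such point as a regular function of $\eta$, the other fields and their first derivatives.

An auxiliary field may be eliminated from an action by its own equation. Substituting $K$ into eq.~\eqref{eq:action} leaves the Einstein--Hilbert action plus the regular first-order matter Lagrangian
\begin{equation}\label{eq:Leff}
L=\gamma\big(\Lm-\tfrac14M^{\alpha\beta\sigma}K_{\sigma\alpha\beta}\big)+c^2\rho_* .
\end{equation}
We therefore obtain an exact solution of the EC and matter equations from any solution of
\begin{equation}\label{eq:effective}
\hat G^{\mu\nu}=\kappa\Theta^{\mu\nu},\qquad \Theta^{\mu\nu}=\frac2\gamma\frac{\delta L}{\delta k_{\mu\nu}},\qquad
\frac{\delta L}{\delta X}=\frac{\delta L}{\delta Q}=\frac{\delta L}{\delta w}=0 .
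\end{equation}
Let $L_{\rm GR}$ denote eq.~\eqref{eq:Leff} with $K=0$. Taylor expansion of $\Lm$ in $K$ gives
\begin{equation}\label{eq:contact}
L=L_{\rm GR}+\tfrac14\gamma M^{\alpha\beta\sigma}K_{\sigma\alpha\beta}+O(K^2).
\end{equation}

The sizes of the various fields now follow from the model. At $\eps=\eta=0$, $\Lm$ is independent of $K_{\sigma it}$. Together with eq.~\eqref{eq:K0}, this shows that
\begin{equation}\label{eq:sizes}
M^{it\sigma}=O(c^{-s}),\qquad K_{\sigma it}=O(c^{-s}),\qquad K_{\sigma ij}=O(c^{-2}).
\end{equation}
For $s=1$ or $2$ we thus have $L=L_{\rm GR}+O(c^{-2})$.

\subsection{Existence and convergence}

Evaluate $L$ at $c=\infty$ on the metric~\eqref{eq:weak}, and add the Newtonian field term $-|\nabla V|^2/8\pi G$. For $s=1$ or $2$ the result $L_0$ is
\begin{equation}\label{eq:LC}
L_{\rm C}=\rho_*\big(\tfrac12|v|^2-V+\ell\big)-\frac{|\nabla V|^2}{8\pi G},
\end{equation}
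where now $u^\mu=v^\mu$, $e_A=Q^i{}_A\partial_i$ and $\omega_{\mu C}=\frac12\varepsilon_{ABC}(\partial_\mu Q^i{}_A)Q^i{}_B$. This is the standard Lagrangian of a nonlinear hyperelastic Cosserat solid~\cite{Eringen}, written in spatial variables. Its equations are eqs.~\eqref{eq:cosserat} with $\rho=\rho_*$ and
\begin{align}
\theta^{ij}&=\rho_*\varepsilon^{ijl}Q^l{}_AJ_{AB}\Omega_B,\qquad
\lambda^{ijk}=\rho_*\varepsilon^{ijl}Q^l{}_CQ^k{}_B\frac{\partial W}{\partial\Upsilon_{BC}},\nonumber\\
\sigma^{ij}&=-\rho_*Q^i{}_BQ^j{}_C\Big(f_B{}^A\frac{\partial W}{\partial f_C{}^A}+\Upsilon_{BA}\frac{\partial W}{\partial\Upsilon_{CA}}\Big).\label{eq:constitutive}
\end{align}
For $s=0$, eq.~\eqref{eq:mu} gives instead
\begin{equation}\label{eq:L0}
L_0=L_{\rm C}+\tfrac12\rho_*\big(\chi_{\rm e}|a|^2-\chi_2|\nabla w|^2-\chi_3|v-w|^2\big).
\end{equation}

Appendix~\ref{app:exact} shows that every analytic solution of these limiting theories comes from EC theory, in the following sense.

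\begin{result}\label{res:exact}
Take any real-analytic solution of the Euler--Lagrange equations of $L_0$, and any event in its domain. (For $s=1$ or $2$ this is an arbitrary analytic motion of the self-gravitating Cosserat solid.) After a Galilean boost if necessary, there exist a neighbourhood $\mathcal O$ of the event, a number $c_0$, and for every $c>c_0$ an exact solution on $\mathcal O$ of the EC and matter equations for the model~\eqref{eq:model}, with these properties.
\begin{enumerate}
\item[(i)] The fields $k_{\mu\nu}$, $K_{\mu\nu\sigma}$, $X$, $Q$, $w$, $T^{\mu\nu}$ and $M^{\mu\nu\sigma}$ are power series in $1/c$ that converge uniformly on $\mathcal O$, together with each of their derivatives. Only even powers occur if $s=0$ or $2$.
\item[(ii)] The leading terms of $V$, $X$ and $Q$, and of $w$ if $s=0$, are the given solution.
\item[(iii)] The family meets the hypotheses of Result~\ref{res:limit}, with $\rho=\rho_*+O(c^{-2})$ and $\mu,\pi,p,q=O(c^{-s})$.
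\end{enumerate}
\end{result}

By eq.~\eqref{eq:mu}, $\mu$ is of exact order $c^{-s}$ wherever $a\ne0$. Thus $s=1$ realises MT's scaling, and $s=0$ realises the one that they left open. For $s=2$ the Cosserat motion approximates an exact solution with error $O(c^{-2})$.

\section{One order further}\label{sec:next}

We now take $s=2$ and give the first correction in full. It is convenient to redefine $V$ at order $\eps$ and to introduce a vector potential $A_i$, by writing the metric of Result~\ref{res:exact} as
\begin{equation}\label{eq:PNmetric}
g_{tt}=-c^2e^{2\eps V},\qquad g_{ti}=4\eps A_i+O(\eps^2),\qquad g_{ij}=e^{-2\eps V}\delta_{ij}+O(\eps^2).
\end{equation}
Define also $\Omega^{ij}=\varepsilon^{ijl}Q^l{}_C\Omega_C$ and
\begin{subequations}\label{eq:varpi}
\begin{align}
\varpi_{tij}&=w_{[i}\partial_{|t|}w_{j]}+2w_{[i}\partial_{j]}V+4\partial_{[i}A_{j]},\\
\varpi_{kij}&=w_{[i}\partial_{|k|}w_{j]}+2\delta_{k[i}\partial_{j]}V .
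\end{align}
\end{subequations}
The algebra in Appendix~\ref{app:next} then gives the following.

\begin{result}\label{res:next}
For $s=2$, the fields $(V,A,X,Q,w)$ of Result~\ref{res:exact} satisfy the Euler--Lagrange equations of $L_{\rm C}+c^{-2}L_2$ with errors $O(c^{-4})$, where
\begin{align}
L_2={}&\frac{(\partial_tV)^2+4\,\partial_jA_i\,\partial_jA_i}{8\pi G}
+\rho_*\Big(\tfrac18|v|^4-\tfrac32V|v|^2-\tfrac12V^2+4A_iv^i\Big)\nonumber\\
&+\rho_*\big(\tfrac12|v|^2-V\big)\big(\tfrac12J_{AB}\Omega_A\Omega_B+W\big)
+\sigma^{ij}\big[V\delta^{ij}+(\tfrac12w^i-v^i)w^j\big]\nonumber\\
&+\tfrac12\theta^{ij}\big(\varpi_{tij}+v^k\varpi_{kij}\big)-\tfrac12\lambda^{ijk}\big(\varpi_{kij}+w^k\Omega^{ij}\big)\nonumber\\
&+\tfrac12\rho_*\big(\chi_1|a|^2-\chi_2|\nabla w|^2-\chi_3|v-w|^2\big)+\pi G\,\theta^{ij}\theta^{ij}.\label{eq:L2}
\end{align}
All material quantities here stand for their Newtonian expressions, as in eq.~\eqref{eq:constitutive}.
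\end{result}

The first line is the usual post-Newtonian Lagrangian of dust, and the second corrects the rotational and elastic energies. The third couples the spin and the couple stress to inertial and gravitational rotations of the frame.

As a check, put $w=v$. A frame with $\Omega=0$ then turns at the angular velocity
\begin{equation}
c^{-2}\big(-\tfrac12\,v\times\dot v-2\,v\times\nabla V-2\,\nabla\times A\big),
\end{equation}
which is the sum of the Thomas, geodetic and Lense--Thirring precessions. In free fall the first two terms give the familiar $-\frac32c^{-2}v\times\nabla V$.

Torsion is responsible for the last term of eq.~\eqref{eq:L2} alone. It is the known spin--spin contact interaction~\cite{Hehl}. In a Cosserat solid it equals $2\pi G\rho_*^2|J\Omega|^2$, so at this order EC theory is GR with the replacement
\begin{equation}\label{eq:shift}
J\ \longrightarrow\ J+\frac{4\pi G\rho_*}{c^2}\,J^2 .
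\end{equation}

\section{Discussion}\label{sec:discussion}

We have shown that the Cosserat balance laws follow from EC theory whether or not the non-classical fields are small. MT suggested that the larger scaling might call for more careful gauge-fixing. What it calls for is the change of variables~\eqref{eq:barred}, which counts the polarisation mass $-\partial_j\mu^j$ as part of the density. This is a statement about balance laws: a simple constitutive law will in general acquire gradient terms in the barred variables.

For a given material, the larger scaling makes torsion a Newtonian effect. In GR, $\chi_{\rm e}$ in eq.~\eqref{eq:L0} would be replaced by $\chi_1$. In a region where $w$ is constant, the two Poisson equations are
\begin{equation}
\nabla\cdot\frac{\nabla V}{1+4\pi G\rho\chi_1}=4\pi G\rho\quad\text{(EC)},\qquad
\nabla\cdot\big[(1-4\pi G\rho\chi_1)\nabla V\big]=4\pi G\rho\quad\text{(GR)}.
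\end{equation}
The second degenerates at a finite density, while the first is elliptic at every density. With the smaller scalings, torsion does not affect the Lagrangian before order $c^{-2}$. The relative shift~\eqref{eq:shift} is about $10^{-28}$ for $\rho=10^4\,{\rm kg\,m^{-3}}$ and $J=1\,{\rm mm}^2$, even granting that microrotation on such a scale couples to torsion.

Result~\ref{res:exact} shows that the limit holds for solutions, with no symmetry assumption and for any analytic stored energy. It has two limitations. First, it is local and restricted to analytic motions. We have not treated free surfaces, asymptotic flatness or well-posedness in Sobolev spaces. In particular, radiation conditions are not imposed, and in GR asymptotic flatness is known to obstruct pure power series at high order~\cite{Rendall92}.

Second, the relativistic model contains the extra field $w$, which for $s>0$ decouples only in the limit. Imposing $e_0=u$ would remove it, but eq.~\eqref{eq:varpi} shows that second derivatives of $X$ would then enter the Lagrangian at order $c^{-2}$. Our proof does not cover that singular perturbation.

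\appendix

\section{Solution of the exact equations}\label{app:exact}

Here we prove Result~\ref{res:exact}. The limit $c\to\infty$ is singular for evolution in time, because $\eps$ multiplies $\partial_t^2$ in the wave operator. It is regular for evolution in a spatial direction, so we pose data on a timelike plane.

We use the Cauchy--Kovalevskaya (CK) theorem~\cite{John} in the following form. If a second-order system gives $\partial_3^2\Psi$ as an analytic function of the independent variables, $\Psi$, and its other derivatives of order at most two, then analytic data $(\Psi,\partial_3\Psi)$ on $x^3=0$ determine a unique local analytic solution. A parameter can be counted as an extra independent variable. Our parameter is $z=1/c$ if $s=1$, and $z=\eps$ otherwise, so that $\eps$ and $\eta$ are polynomials in $z$. We put the chosen event at the origin and describe $Q$ in an analytic chart of $SO(3)$.

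\subsection{The reduced equations}

We use Ehlers' variables $U^{\mu\nu}$~\cite{OS,Lottermoser}, defined by
\begin{equation}
\goth^{\mu\nu}\equiv\gamma g^{\mu\nu}={\rm diag}(-\eps,1,1,1)+4\eps^2U^{\mu\nu},\qquad H^\mu\equiv\partial_\nu U^{\mu\nu}.
\end{equation}
Then $\gamma^2=-\eps^{-1}\det\goth=1-4\eps U^{tt}+O(\eps^2)$. Inverting $\goth$ shows that $k$ is a regular function of $U$, with
\begin{equation}\label{eq:kU}
k_{tt}=-2U^{tt}+O(\eps),\qquad k_{ti}=4\eps U^{ti}+O(\eps^2),\qquad k_{ij}=(1-2\eps U^{tt})\delta_{ij}+O(\eps^2).
\end{equation}
This has the forms~\eqref{eq:weak} and~\eqref{eq:PNmetric}. At $\eps=0$ it depends only on $U^{tt}=V$.

The Landau--Lifshitz form of the Einstein tensor (\cite{PW}, \S6.1) gives the identity
\begin{equation}\label{eq:LL}
\frac{\gamma^2}{2\eps^2}\hat G^{\mu\nu}=\goth^{\alpha\beta}\partial_\alpha\partial_\beta U^{\mu\nu}-\mathcal N^{\mu\nu}+\goth^{\mu\nu}\partial_\alpha H^\alpha-2\goth^{\alpha(\mu}\partial_\alpha H^{\nu)} .
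\end{equation}
Each term of $\mathcal N$ is $\eps^2\partial U\partial U$, contracted with inverse metrics and at most two covariant metrics. Hence $\mathcal N$ is regular. The terms with two covariant metrics are
\begin{equation}
\tfrac12\big(2g^{\mu\alpha}g^{\nu\beta}-g^{\mu\nu}g^{\alpha\beta}\big)\big(2\tau_{\lambda\sigma}\tau_{\rho\zeta}-\tau_{\lambda\rho}\tau_{\sigma\zeta}\big)\partial_\alpha U^{\lambda\rho}\,\partial_\beta U^{\sigma\zeta}.
\end{equation}
At $\eps=0$, therefore, $\mathcal N^{t\nu}=0$ and $\mathcal N^{ij}=\partial_iV\partial_jV-\frac12\delta^{ij}|\nabla V|^2$.

Our reduced system for $\Psi=(U,X,Q,w)$ is
\begin{equation}\label{eq:reduced}
\goth^{\alpha\beta}\partial_\alpha\partial_\beta U^{\mu\nu}=\mathcal N^{\mu\nu}+4\pi G\gamma^2\Theta^{\mu\nu},\qquad
\frac{\delta L}{\delta X}=\frac{\delta L}{\delta Q}=0,\qquad \frac1\eta\frac{\delta L}{\delta w}=0 .
\end{equation}
Because $L$ is regular and of first order, these equations are affine in the second derivatives of $\Psi$, with analytic coefficients. The division by $\eta$ preserves analyticity in $z$. Indeed, on the metric~\eqref{eq:kU}, $L$ is independent of $w$ at $\eps=\eta=0$, so for $s>0$ every term of $\delta L/\delta w$ contains a factor $\eta$ or $\eps$.

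At $z=0$ the system is triangular.
\begin{enumerate}
\item[(a)] Since $\Theta^{tt}=-\delta L/\delta V$, the equations for $V$, $X$ and $Q$, and for $w$ if $s=0$, are the Euler--Lagrange equations of $L_0$. They involve no other unknown.
\item[(b)] If $s>0$, the equation for $w$ involves only $w$ and the fields in (a). For $s=1$, eqs.~\eqref{eq:contact} and~\eqref{eq:sizes} show that it is obtained by varying $w$ in $\frac12\rho_*(\chi_1|a|^2-\chi_2|\nabla w|^2-\chi_3|v-w|^2)$. For $s=2$ it is obtained from eq.~\eqref{eq:L2}, whose matter terms are derived algebraically in Appendix~\ref{app:next}. The additional terms there are affine in $\partial w$, so they contribute no second derivatives of $w$.
\item[(c)] Each remaining component of $U$ obeys a Poisson equation whose source depends only on the fields in (a) and (b).
\end{enumerate}

\subsection{A convenient choice of initial surface}

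We must show that the matrix multiplying $\partial_3^2\Psi$ is invertible at the origin when $z=0$. It suffices to examine its diagonal blocks. Block (c) is the identity.

The equations of $L_0$ are Galilei invariant, so we may pass to a frame whose third coordinate is $x^3+\xi t$. In that frame block (b) is, up to sign, $\rho_*[\chi_1(v^3+\xi)^2-\chi_2]$ times the identity. Block (a) is, up to sign, the Hessian of $L_0$ under the variations $\delta(\partial_3\Psi)=y$, $\delta(\partial_t\Psi)=\xi y$ in the original frame. Its determinant is a polynomial in $\xi$.

To see that this polynomial is not zero, divide the matter components of $y$ by $\xi$ and let $\xi\to\infty$. As $L_0$ does not contain $\partial_tV$, only $\partial_3V$ and the time derivatives of the matter fields are then varied. The quantities $v$, $\Omega$ and $a$ are affine in these, so the Hessian tends to
\begin{equation}\label{eq:hessian}
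\rho_*\big[(1-\chi_3)|\delta v|^2+J_{AB}\,\delta\Omega_A\delta\Omega_B+\chi_{\rm e}|\delta a|^2\big]-\frac{y_V^2}{4\pi G}
\end{equation}
for $s=0$. For $s>0$ the terms in $\chi_3$ and $\chi_{\rm e}$, and the variable $y_w$, are absent. The linear map $(y_V,y_X,y_Q,y_w)\mapsto(y_V,\delta v,\delta\Omega,\delta a)$ is block triangular, and it is invertible because $\partial_iX^A$ is. The form~\eqref{eq:hessian} is therefore nondegenerate.

All the blocks are thus invertible for all but finitely many $\xi$. We fix such a frame. Near the origin and $z=0$, eqs.~\eqref{eq:reduced} can then be solved in the form
\begin{equation}\label{eq:CK}
\partial_3^2\Psi=F(z,\Psi,\partial\Psi,\partial_n\partial\Psi),
\end{equation}
with $F$ analytic. Here and below, $m$ and $n$ range over $\{t,1,2\}$.

\subsection{The constraints}

On $x^3=0$ we prescribe the following values and normal derivatives, independently of $z$. Those of $U^{tt}$, $X$ and $Q$, and of $w$ if $s=0$, are taken from the given solution. If $s>0$, those of $w$ are arbitrary analytic functions. Those of the other components $U^{mn}$ are zero.

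It remains to choose the data for $U^{\mu3}$. Write $Y^\mu=U^{\mu3}|_{x^3=0}$ and set
\begin{equation}
\partial_3U^{\mu3}=-\partial_nU^{\mu n}\qquad\text{on }x^3=0,
\end{equation}
so that $H^\mu=0$ there. We also require
\begin{equation}\label{eq:constraint}
\partial_3H^\mu=F^{\mu3}+\partial_n\partial_3U^{\mu n}=0\qquad\text{on }x^3=0 .
\end{equation}
The last term is known. For $\mu=m$ it is a derivative of prescribed data, and for $\mu=3$ it equals $-\partial_m\partial_nU^{mn}$. Equation~\eqref{eq:constraint} is therefore an analytic second-order system for $Y^\mu(t,x^1,x^2)$, affine in its second derivatives.

At $z=0$, by (a)--(c), it reads $(\partial_1^2+\partial_2^2)Y^\mu=$ a known function. For small $z$ it can thus be solved for $\partial_2^2Y^\mu$. The CK theorem, with zero data on $x^2=0$, gives a solution analytic in $(z,t,x^1,x^2)$.

A second application of the CK theorem, now to eq.~\eqref{eq:CK}, gives a solution $\Psi$ of the reduced system that is jointly analytic in $(z,t,x^i)$ on a polydisc about the origin.

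\subsection{Recovering the full equations}

Fix $z>0$. We use the standard argument for the propagation of the harmonic gauge~\cite{Bruhat}. Apart from a null term, $L$ is generally covariant, and all the matter equations hold. Noether's identity therefore gives $\hat\nabla_\nu\Theta^{\mu\nu}=0$. By eqs.~\eqref{eq:LL} and~\eqref{eq:reduced} and the contracted Bianchi identity,
\begin{equation}
\hat\nabla_\nu\big[\gamma^{-2}\big(\goth^{\mu\nu}\partial_\alpha H^\alpha-2\goth^{\alpha(\mu}\partial_\alpha H^{\nu)}\big)\big]=0 .
\end{equation}
This is a linear homogeneous analytic system with principal part $-\gamma^{-2}\goth^{\alpha\beta}\partial_\alpha\partial_\beta H^\mu$. We have $\goth^{33}\neq0$ and $H=\partial_3H=0$ on $x^3=0$, so $H$ vanishes identically. Hence eqs.~\eqref{eq:effective} hold, and with them the full EC and matter equations.

At $z=0$ the fields in (a) solve the equations of $L_0$ with the Cauchy data of the given solution. By uniqueness they coincide with it, which proves (ii).

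The fields $k$, $K$ and $M$ are regular functions of $\Psi$ and $\partial\Psi$. By eq.~\eqref{eq:canonical}, $T^{\mu\nu}=\varrho u^\mu u^\nu+g^{\mu\alpha}B_\alpha{}^\nu$ with $B$ regular. All of these are therefore jointly analytic in $(z,t,x^i)$, and restricting to a smaller polydisc proves (i).

The hypotheses of Result~\ref{res:limit} follow from (i) and eq.~\eqref{eq:kU}. Since $g^{t\alpha}=O(\eps)$, we have $T^{t\nu}=\rho_*v^\nu+O(\eps)$, so that $\rho-\rho_*$ and $q$ are $O(c^{-2})$. Equation~\eqref{eq:sizes} bounds $\mu$ and $\pi$, and eq.~\eqref{eq:limMu} then bounds $p$. This proves (iii).

\section{Order $c^{-2}$}\label{app:next}

We expand $L$ for $s=2$ on the metric~\eqref{eq:PNmetric}, dropping terms of order $\eps^2$. First,
\begin{equation}
k(v,v)=|v|^2-2V+\eps\big(8A_iv^i-2V^2-2V|v|^2\big).
\end{equation}
By eq.~\eqref{eq:ut}, the rest energy contributes $\rho_*[\frac12k(v,v)+\frac18\eps\,k(v,v)^2]$. This gives the matter terms in the first line of eq.~\eqref{eq:L2}. The rotational energy carries a net factor $u^t=1+\eps(\frac12|v|^2-V)$, and $W$ carries $1/u^t$. These give the first term of the second line.

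Next, eq.~\eqref{eq:frame} becomes
\begin{equation}\label{eq:E}
E_j=\partial_j+\eps\big(V\partial_j+w_j\partial_t+\tfrac12w_jw^i\partial_i\big)
=\partial_j+\eps\big(N^{ij}\partial_i+w_jv^\mu\partial_\mu\big),\qquad N^{ij}=V\delta^{ij}+(\tfrac12w^i-v^i)w^j .
\end{equation}
Hold $\omega$ fixed for the moment. By eq.~\eqref{eq:constitutive}, the term in $N$ changes $-\rho_*W$ by $\eps\sigma^{ij}N^{ij}$. The term along $v^\mu$ leaves $f$ unchanged and adds $\eps w_kQ^k{}_B\Omega_C$ to $\Upsilon_{BC}$, so it contributes $-\frac12\eps\lambda^{ijk}w^k\Omega^{ij}$.

The change in $\omega$ comes from
\begin{equation}
g(\hat\nabla_\mu E_i,E_j)=\big[E_{j\sigma}\partial_\mu E_i^\sigma\big]_{[ij]}+E_i^\nu E_j^\sigma\,\partial_{[\nu}k_{\sigma]\mu},
\end{equation}
where we have used the antisymmetry of the left side. At leading order $E_{jt}=-w_j$ and $E_{jl}=\delta_{jl}$, so the first term is $\frac12\eps(w_i\partial_\mu w_j-w_j\partial_\mu w_i)$. The second is $\eps(4\partial_{[i}A_{j]}+2w_{[i}\partial_{j]}V)$ for $\mu=t$, and $2\eps\,\delta_{k[i}\partial_{j]}V$ for $\mu=k$. The sum is $\eps\varpi_{\mu ij}$. It enters $\omega$ just as $K_{\mu ij}$ does, and so contributes $\frac12\eps\bar M^{ij\mu}\varpi_{\mu ij}$. This completes the third line.

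The term $\eta\ell'$ gives the first part of the last line directly. For the torsion term, eqs.~\eqref{eq:regK} and~\eqref{eq:sizes} give $m^\sigma=O(\eps)$ and $\tilde M^{tij}=-\theta^{ij}+O(\eps)$. Hence
\begin{equation}
K_{tij}=4\pi G\eps\,\theta^{ij}+O(\eps^2),\qquad K_{kij}=O(\eps^2),\qquad M^{it\sigma}K_{\sigma it}=O(\eps^2),
\end{equation}
and eq.~\eqref{eq:contact} yields $L-L_{\rm GR}=\pi G\eps\,\theta^{ij}\theta^{ij}+O(\eps^2)$.

It remains to treat the gravitational field. For the metric~\eqref{eq:PNmetric} in harmonic coordinates, $\hat G^{\mu\nu}=\kappa\Theta^{\mu\nu}$ implies~\cite{DSX}
\begin{equation}\label{eq:BD}
\nabla^2V-\eps\,\partial_t^2V=4\pi G(\Theta^{tt}+\eps\Theta^{kk})+O(\eps^2),\qquad \nabla^2A_i=4\pi G\,\Theta^{ti}+O(\eps).
\end{equation}
Since $\gamma=e^{-2\eps V}+O(\eps^2)$, the definition of $\Theta$ gives $\delta L/\delta V=-(\Theta^{tt}+\eps\Theta^{kk})$ and $\delta L/\delta A_i=4\eps\Theta^{ti}$, up to $O(\eps^2)$. Equations~\eqref{eq:BD} are therefore the Euler--Lagrange equations obtained on adding
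\begin{equation}
\frac{-|\nabla V|^2+\eps(\partial_tV)^2+4\eps\,\partial_jA_i\,\partial_jA_i}{8\pi G}
\end{equation}
to $L$. Every remainder above is $\eps^2$ times a regular function, so it is uniformly $O(c^{-4})$ on the solutions of Result~\ref{res:exact}. This proves Result~\ref{res:next}.

\end{document}
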